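# Constantly curved holomorphic two-spheres in Grassmannians beyond the Veronese degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delisle, Hussin and Zakrzewski conjectured that a holomorphic two-sphere of constant curvature in the complex Grassmannian $G(k,n)$ has degree at most $k(n-k)$, and that every smaller degree occurs. For each $k\ge2$ and all large $n$, we disprove the first conjecture and prove the second. In fact every degree up to $(2k-1-o(1))n$ occurs. In the conjecturally maximal degree, the moduli space has dimension at least $(k-1-o(1))n$.

## 1. Introduction

Give $G(k,n)$ the metric induced by the Plücker embedding from the Fubini–Study metric of holomorphic sectional curvature $4$. A constantly curved holomorphic two-sphere of degree $d$ then has curvature $4/d$. By Calabi's rigidity theorem [1], its Plücker image is a Veronese curve, so $d\le\binom nk-1$. The osculating $k$-planes of the Veronese curve in $\mathbb{CP}^{n-1}$ give an example of degree $k(n-k)$. Delisle, Hussin and Zakrzewski [4] made two conjectures.

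**Conjecture 1.** Every constantly curved holomorphic two-sphere in $G(k,n)$ has degree $d\le k(n-k)$.

**Conjecture 2.** Every degree $1\le d\le k(n-k)$ occurs.

The following was known.

- Both conjectures hold for projective spaces [1], for $G(2,4)$ (Li–Yu [9], after Chi–Zheng [3]), and for $G(2,5)$ (Jiao–Peng [8], Delisle–Hussin–Zakrzewski [4], He [7]).
- Conjecture 1 holds for homogeneous spheres in $G(2,n)$ (Peng–Xu [10]). It also holds for totally unramified spheres in $G(2,6)$ whose second fundamental form has constant norm (Fei–He–Wang [6]).
- For $k=2$, Conjecture 2 reduces to the degrees $2n-5$. The case $n=6$ was checked numerically in [4].
- Chi, Xie and Xu [2] found a two-dimensional family of noncongruent spheres of the maximal degree $6$ in $G(2,5)$.

To our knowledge, neither conjecture had been settled for all large $n$ for any fixed $k\ge2$.

Let $\mathcal X$ be the real algebraic set of holomorphic maps $\mathbb{CP}^1\to G(k,n)$ inducing $d$ times the metric $|dz|^2/(1+|z|^2)^2$. The moduli space $\mathcal M_d(k,n)=\mathcal X/(U(n)\times SU(2))$ is a semialgebraic set.

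**Theorem 1.** *Let $k\ge2$ and $\varepsilon>0$. For all $n\ge n_0(k,\varepsilon)$ and every integer*
$$1\le d\le(2k-1-\varepsilon)n,$$
*there is a holomorphic embedding $\mathbb{CP}^1\to G(k,n)$ of degree $d$ and constant curvature $4/d$. If moreover $d\ge k(n-k)$, then*
$$\dim\mathcal M_d(k,n)\ge(2k-1-\varepsilon)n-d.$$

Since $2k-1>k$, **for each $k\ge2$ and all large $n$, Conjecture 1 is false and Conjecture 2 is true.** In $G(2,n)$, for example, the conjectured bound is $2n-4$, while all degrees up to $(3-o(1))n$ occur.

Our spheres are invariant under a circle action, like those in [2] and [4]. For such spheres $(2k-1)n$ is asymptotically the degree at which the equations become overdetermined (see Section 2). We do not prove a matching upper bound, and we do not compute $n_0$.

**Method.** We need a matrix polynomial with determinant $(1+x)^d$ whose coefficients are positive semidefinite of small total rank. Approximate solutions are easy to write down. Section 4 corrects them to exact solutions, continuously in families. Section 5 builds a family large enough to restore the rank conditions, and Section 6 restores them by Brouwer's theorem. The use of peak sections and quantitative general position is in the spirit of Donaldson [5]. The last step of Section 4 is the classical similarity principle for the $\bar\partial$-equation.

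## 2. Reduction to matrix polynomials

Throughout, $k\ge2$ is fixed and $q=2k-1$. Matrices are $k\times k$ unless stated otherwise, and $|\cdot|$ is the operator norm.

**Lemma 2.** *Let $H(x)=\sum C_jx^j$, where $C_j\ge0$, $\sum\operatorname{rank}C_j\le n$ and $\det H=(1+x)^d$ with $d\ge1$. Then $H$ determines, up to $U(n)$, a holomorphic embedding $\mathbb{CP}^1\to G(k,n)$ of degree $d$ and constant curvature.*

*Proof.* Write $C_j=A_j^*A_j$, where $A_j$ has $\operatorname{rank}C_j$ rows. Stack the blocks $A_jz^j$ and add zero rows to obtain an $n\times k$ matrix $\Psi(z)$. Then
$$\Psi(w)^*\Psi(z)=H(z\bar w).$$
Let $\sum p_mz^m$ be the wedge product of the columns of $\Psi(z)$. By Cauchy–Binet, $\sum\langle p_m,p_l\rangle z^m\bar w^l=(1+z\bar w)^d$. So the $p_m$ are orthogonal and $|p_m|^2=\binom dm$. The Plücker image of the column span of $\Psi$ is therefore a Veronese curve of degree $d$. ∎

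Positive semidefinite matrices of rank $r$ form a manifold of real dimension $r(2k-r)\le qr$. Thus $H$ has at most $qn$ parameters, subject to at least $d+1$ equations. This is the count mentioned above.

Put $N=\lceil d/k\rceil$. For a polynomial $f$ of degree at most $N$, define its normalized coefficients $[f]_j$ by
$$f=\sum_{j=0}^N\binom Nj[f]_j\,x^j.$$

**Theorem 3.** *Let $0<\eta<1$. For all large $d$ there is a set $\mathcal Z\subset\{0,\dots,N\}$ with $|\mathcal Z|\ge(\frac{k-1}q-\eta)N$ and the following property. For all sufficiently small matrices $Z_j\ge0$, $j\in\mathcal Z$, there is a matrix polynomial $H$ of degree at most $N$, with positive semidefinite coefficients, such that*
$$\det H=(1+x)^d,\qquad [H]_j=Z_j\ \ (j\in\mathcal Z),\qquad \sum_{j\notin\mathcal Z}\operatorname{rank}[H]_j\le\Big(\frac kq+\eta\Big)N.$$

*Proof of Theorem 1, given Theorem 3.* Assume $\varepsilon<1$ and take $\eta=\varepsilon/(4q)$. For the finitely many $d$ not covered by Theorem 3, use $H=\operatorname{diag}((1+x)^d,1,\dots,1)$.

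For the remaining $d\le(q-\varepsilon)n$ and large $n$, we have $N\le2n$. Hence $n_1=\lfloor(k/q+\eta)N\rfloor$ satisfies
$$qn_1\le d+k+\varepsilon n/2\le qn.$$
Taking all $Z_j=0$ and applying Lemma 2 proves existence.

Now let $d\ge k(n-k)$, so that $N\ge n-k$. Put $m=\min(|\mathcal Z|,n-n_1)$. We have $q|\mathcal Z|\ge(k-1)(n-k)-\varepsilon n/2$ and $qn-d\le(k-1)n+k^2$. Together with the bound on $n_1$, this gives
$$qm\ge qn-d-\varepsilon n/2-2k^2.$$
Let $\mathcal H$ be the semialgebraic set of polynomials of degree at most $N$ satisfying the hypotheses of Lemma 2. We may prescribe $m$ of the $Z_j$ to be arbitrary small positive semidefinite matrices of rank one, and the rest to be zero. So $\dim\mathcal H\ge qm$.

Lemma 2 gives a semialgebraic map $\mathcal H\to\mathcal X/U(n)$. If $H$ and $H'$ have the same image, then after a unitary transformation $\Psi'(z)=\Psi(z)g(z)$ with $g(z)$ invertible. It follows that
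$$H'(0)=\Psi'(0)^*\Psi'(z)=g(0)^*H(0)g(z).$$
So $g$ is constant and $H'=g^*Hg$. The fibres of $\mathcal H\to\mathcal M_d(k,n)$ therefore have dimension at most $2k^2+3$. The dimension bound follows for large $n$. ∎

The rest of the paper proves Theorem 3.

## 3. Elementary estimates

All statements below are for large $d$, and constants are independent of $d$. Polynomials in $x$ have degree at most $N$. Put
$$|f|_N(x)=\frac{|f(x)|}{(1+|x|)^N},\quad \|f\|=\sup_{\mathbb C}|f|_N,\quad u=\frac{|x|}{1+|x|},\quad \kappa(x)=\frac{|1+x|}{1+|x|}.$$
Note that $\kappa<1$ off $[0,\infty)$. We call $f$ *negligible* on a set if $|f|_N=O(N^{-A})$ uniformly on that set, for every $A$.

Put $f^\dagger(x)=f(\bar x)^*$. This operation reverses products and commutes with $\bar\partial$. On polynomials it replaces each coefficient by its adjoint.

For a polynomial $f$,
$$\|f\|\le\max_j|[f]_j|\le(N+1)\|f\|.\tag{1}$$
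The second inequality is Cauchy's estimate on the circle $u=j/N$, where $\binom Nju^j(1-u)^{N-j}\ge1/(N+1)$; for $j=0,N$ take a limit. Cauchy's estimate on discs of radius $1/N$ shows that $f/(1+|x|)^N$ is $4N\|f\|$-Lipschitz.

For a matrix function $T$ and a unit vector $\xi$, define
$$\sigma_\xi(T)(x)=\min\{|Tv|_N(x):\ v\perp\xi,\ |v|=1\}.$$
Then $|\sigma_\xi(T)-\sigma_\xi(T')|\le|T-T'|_N$.

**Lemma 4 (localization).** *Let $\chi\in C_c^\infty(0,1)$, and let $\Omega$ be a closed arc or a point. Define $\Phi^\chi_\theta$ by $[\Phi^\chi_\theta]_j=\chi(j/N)e^{-\mathrm ij\theta}$. Uniformly for $\theta\in\Omega$, the polynomial $\Phi^\chi_\theta$ is negligible outside any fixed neighbourhood of $\{x:u\in\operatorname{supp}\chi,\ \arg x\in\Omega\}$.*

*Proof.* If $u$ stays away from $\operatorname{supp}\chi$, this is the exponential tail bound for the binomial distribution. Otherwise $u$ lies in a compact subset of $(0,1)$ and $\arg x$ stays away from $\Omega$. Write $\chi(s)=\int\hat\chi(v)e^{\mathrm isv}dv$. Then
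$$\Phi^\chi_\theta(x)=\int\hat\chi(v)\big(1+e^{\mathrm i(v/N-\theta)}x\big)^N\,dv.$$
After normalization, the part $|v|\le\sqrt N$ is exponentially small. The rest is negligible because $\hat\chi$ decays rapidly. ∎

Let $L$ be the set of indices $j\in\{0,\dots,N\}$ of the form $a+l$, where $\lfloor N^{1/2}\rfloor$ divides $a$ and $0\le l\le N^{1/4}$. Thus $|L|=O(N^{3/4})$.

**Lemma 5 (sparse peaks).** *Let $K\subset\mathbb C\setminus\{0\}$ be compact. There is a family of at most $N^2$ scalar polynomials $\psi_\nu$, with coefficients supported in $L$ and $\|\psi_\nu\|\le1$, such that $\max_\nu|\psi_\nu|_N\ge N^{-1}$ on $K$. They are uniformly negligible outside any fixed neighbourhood of $K$.*

*Proof.* Let $m=\lfloor N^{1/4}\rfloor$, and consider
$$\psi=\binom{N-m}a x^a(1+e^{-\mathrm i\theta}x)^m,\qquad a\in\lfloor N^{1/2}\rfloor\mathbb Z,\quad\theta\in\tfrac{2\pi}N\mathbb Z.$$
Keep the pairs $(a,\theta)$ for which some $x\in K$ has $|a-(N-m)u|\le\sqrt N$ and $|\theta-\arg x|\le\pi/N$. We have
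$$|\psi|_N(x)=\binom{N-m}au^a(1-u)^{N-m-a}\cdot\kappa(e^{-\mathrm i\theta}x)^m.$$
At such an $x$ this is at least $cN^{-1/2}$, by Stirling's formula. Outside a fixed neighbourhood of $K$, either the first factor is $O(e^{-cN})$ or the second is $O(e^{-cm})$. ∎

**Lemma 6 (general position).**

(a) *Let $X\subset\mathbb C$ be compact, $\xi$ a unit vector and $C\ge1$. Let $T$ be a matrix polynomial with $\|T\|\le N^C$. Let $\psi_\nu$ be finitely many scalar polynomials with $\sum\|\psi_\nu\|\le1$ and $\max_\nu|\psi_\nu|_N\ge N^{-C}$ on $X$. Then there are matrices $\Xi_\nu$, with $|\Xi_\nu|\le1$ and $\Xi_\nu\xi=0$, such that*
$$\sigma_\xi\Big(T+\sum\psi_\nu\Xi_\nu\Big)\ge N^{-3C-2}\quad\text{on }X.$$

(b) *Let $\Gamma$ be a finite union of compact rectifiable curves, and let $M\le N$. There is a scalar polynomial $h$ of degree at most $M$ with $|h|_M\le1$ everywhere and $|h|_M\ge N^{-4}$ within distance $N^{-6}$ of $\Gamma$.*

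*Proof.* (a) We may assume $\xi=e_k$. Choose the first $k-1$ columns of the $\Xi_\nu$ independently and uniformly in the ball of radius $k^{-1/2}$. Put $s=N^{-3C-2}$.

Suppose $\sigma_\xi\le2s$ at a given point. Then one of the first $k-1$ normalized columns lies within $2\sqrt k\,s$ of the span of the other $k-2$. This span has real codimension at least $4$. Condition on everything except that column of one $\Xi_\nu$ for which $|\psi_\nu|_N\ge N^{-C}$ at the point. This shows that the event has probability $O(s^4N^{4C})$.

By the Lipschitz bound, it suffices to avoid this event on a net of $O(N^{2C+2}s^{-2})$ points. The total failure probability is $O(N^{-2})$.

(b) Take $h=\sum\binom Mj\zeta_jx^j$, with the $\zeta_j$ independent and uniform in the unit disc. At each point some binomial weight is at least $1/(N+1)$. So the event $|h|_M\le3N^{-4}$ has probability $O(N^{-6})$. Avoid it on a net of $O(N^5)$ points of $\Gamma$, and use the Lipschitz bound. ∎

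## 4. Correcting the determinant

Choose $d_1,\dots,d_k\in\{N-1,N\}$ with sum $d$, and put
$$\Lambda=\operatorname{diag}\big((1+x)^{d_1},\dots,(1+x)^{d_k}\big).$$
Then $|\Lambda|_N\le\kappa^{N-1}$. Also $[\Lambda]_j=\operatorname{diag}(\lambda_a(j/N))$, where each $\lambda_a(s)$ is $1$ or $1-s$.

A *cell* is a closed annular sector in $\mathbb C\setminus\mathbb R$. We write $D^\dagger$ for the reflection of a cell $D$ in the real axis.

Fix finitely many cells $D_i$ such that all the sets $D_i,D_i^\dagger$ are pairwise disjoint. Fix also unit vectors $\xi_i$ and compact sets $K_i\subset K_i'\subset\operatorname{int}D_i$, where $K_i$ may be empty. None of these data depend on $d$.

**Proposition 7.** *For each $d$, let $F_i(b)$ be matrix polynomials depending continuously on $b$ in a ball $\mathcal B$ centred at $0$. Assume that for some constant $C$, uniformly in $b$:*

1. *$F_i(b)\xi_i=0$ and $\|F_i(b)\|\le C$;*
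2. *$F_i(b)$ is negligible outside $K_i'$, and $F_i(b)-F_i(0)$ is negligible outside $K_i$;*
3. *$\sigma_{\xi_i}(F_i(b))\ge N^{-C}$ on $K_i$.*

*Then for every $A$ and all large $d$ there are matrix polynomials $H(b)=H(b)^\dagger$, continuous in $b$, such that $\det H(b)=(1+x)^d$, $[H(b)]_N\ge0$, and uniformly in $b$*
$$\Big\|H(b)-\Lambda-\sum_i\big(F_i(b)+F_i(b)^\dagger\big)\Big\|=O(N^{-A}).$$

*Proof.* We may assume $A>C$. Write $\sigma=\sigma_{e_k}$. The *collar* of $D_i$ is the set of its points within $N^{-6}$ of $\partial D_i$. For large $N$ it misses $K_i'$.

**Step 1. An exact solution close to $\Lambda$.** Put $t=x/(1+x)$, so that $\kappa^{-1}=|t|+|1-t|$. Choose $\kappa_0<1$ larger than the maximum of $\kappa$ on the cells. In the $t$-plane, $\{\kappa\ge\kappa_0\}$ is a filled ellipse. This ellipse, the cells and their reflections are disjoint closed Jordan domains, so their union has connected complement.

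We use the Bernstein–Walsh theorem [11, §6.3]. It says that a function holomorphic near a compact set with connected complement can be approximated on that set by polynomials, with error decaying geometrically in the degree. So there are polynomials $r_i(t)$ of degree $O(\log N)$ that are within $N^{-A}$ of $1$ on $D_i\cup D_i^\dagger$, and within $N^{-A}$ of $0$ on the other domains.

Choose $g_i\in SU(k)$ with $g_ie_k=\xi_i$. Write $g_i$ as a product of elementary matrices $I+c\,e_ae_{a'}^*$ with $a\ne a'$. Replace each $c$ by $c\,r_i(t)$, and multiply the results over all $i$. This gives $V\in SL_k(\mathbb C[t])$, of degree at most some $\ell=O(\log N)$, with
$$V=I+O(N^{-A})\ \text{ on }\{\kappa\ge\kappa_0\},\qquad V=g_i+O(N^{-A})\ \text{ on }D_i\cup D_i^\dagger.\tag{2}$$
In particular $|V|\le2$ for $t\in[0,1]$. The Green function of the complement of $[0,1]$ is at most $\log(2/\kappa)$. The maximum principle therefore gives $|V|\le2(2/\kappa)^\ell$ everywhere.

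Put $M=\lfloor(N-1)/2\rfloor-\ell$. Take $h$ from Lemma 6(b), with $\Gamma$ the union of the boundaries of all $D_i$ and $D_i^\dagger$. Define
$$f=4^{-\ell}N^{-A}\frac{h(x)}{(1+x)^M},\qquad J=\sum_{a<k}e_ae_{a+1}^*,$$
$$S=(I+fJ)\,\Lambda\,(I+fJ)^\dagger,\qquad H^0=VSV^\dagger.$$
The function $f$ is a polynomial in $t$ of degree at most $M$, and $2M+2\ell\le N-1$. So $S$ and $H^0$ are polynomials in $x$ of degree at most $N$. Both have determinant $(1+x)^d$.

Since $|f|\le4^{-\ell}N^{-A}\kappa^{-M}$, we have
$$|S-\Lambda|_N\le3\cdot4^{-\ell}N^{-A}\kappa^{2\ell}.$$
Hence $\|V(S-\Lambda)V^\dagger\|=O(N^{-A})$. By (2), $|V\Lambda V^\dagger-\Lambda|_N=O(N^{-A})$ where $\kappa\ge\kappa_0$. Elsewhere it is $O(4^\ell\kappa_0^{N-1-2\ell})$. Therefore
$$\|H^0-\Lambda\|=O(N^{-A}).\tag{3}$$

On a fixed neighbourhood of the cells, $\Lambda$, $f\Lambda$ and $f^\dagger\Lambda$ are negligible. There, up to a negligible term,
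$$S=ff^\dagger\operatorname{diag}\big((1+x)^{d_2},\dots,(1+x)^{d_k},0\big).$$
So on the cells $|S|_N=O(N^{-A})$, and $Se_k$ and its derivative are negligible. Moreover $\kappa$ is bounded below on the cells and $N-2M=O(\log N)$. The lower bound for $h$ thus gives a constant $C_1$ with
$$\sigma(S)\ge N^{-C_1}\quad\text{on the collars.}\tag{4}$$

**Step 2. A smooth solution on each cell.** Put $Y_i=g_i^{-1}F_ig_i$, so that $Y_ie_k=0$. Put $\tau=N^{-A-C_1-6}$. Apply Lemma 6(a) to $S+Y_i(0)$ on $D_i$, using the polynomials $\frac\tau{N+1}\binom Njx^j$. We obtain a constant $C_2$ and a polynomial $R_i$, independent of $b$, with
$$R_ie_k=0,\qquad\|R_i\|\le\tau,\qquad\sigma(S+Y_i(0)+R_i)\ge N^{-C_2}\ \text{ on }D_i.$$

Take a smooth cutoff $\phi_i$ with values in $[0,1]$, compactly supported in $\operatorname{int}D_i$, equal to $1$ off the collar, and with gradient $O(N^6)$. On $D_i$ set
$$T=S+\phi_i\,(Y_i(b)+R_i).$$
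Uniformly in $b$ we have three lower bounds:

- $\sigma(T)\ge\frac12N^{-C_1}$ on the collar, by (4) and hypothesis 2;
- $\sigma(T)\ge\frac12N^{-C}$ on $K_i$, by hypothesis 3 and $A>C$;
- $\sigma(T)\ge\frac12N^{-C_2}$ on the rest of $D_i$, by hypothesis 2 and the choice of $R_i$.

Let $\mu$ be the row vector of cofactors of the last column of $T$. Its norm is the product of the singular values of the first $k-1$ columns. So $|\mu|_{(k-1)N}\ge\sigma(T)^{k-1}\ge N^{-O(1)}$. Define
$$\widetilde T=T+\big((1+x)^d-\det T\big)\frac{\mu^*}{|\mu|^2}\,e_k^*.$$
Only the last column has changed. We have $\det\widetilde T=(1+x)^d$, and $\widetilde T=S$ near $\partial D_i$.

Now $\det T=\mu Se_k$ and $|(1+x)^d|_{kN}\le\kappa_0^d$. Also $T$ and its first derivatives have normalized size $N^{O(1)}$. It follows that $\widetilde T-T$ and its first derivatives are negligible. Hence $\widetilde Te_k$ is negligible, and
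$$E:=\bar\partial\widetilde T=(\bar\partial\phi_i)R_i+\text{a negligible term}.$$
The first term is supported in the collar, where its normalized size is $O(N^6\tau)$. The three lower bounds therefore give
$$|E|_N/\sigma(\widetilde T)=O(N^{-A})\quad\text{on }D_i.\tag{5}$$

**Step 3. The error is an infinitesimal gauge transformation.** The determinant of $\widetilde T$ is holomorphic and nonzero on $D_i$, so $\operatorname{tr}(\widetilde T^{-1}E)=0$. Separate the last columns by writing $\widetilde T=(T'\,|\,c)$ and $E=(E'\,|\,e)$. Let $T^+=(T'^*T')^{-1}T'^*$, a left inverse of $T'$. Put
$$\alpha=E'T^+,\qquad\beta=\widetilde T^{-1}(E-\alpha\widetilde T).$$
Then $E=\alpha\widetilde T+\widetilde T\beta$.

The first $k-1$ columns of $\beta$ vanish. Write its last column as $(y,y_k)$ with $y\in\mathbb C^{k-1}$. Then
$$y_k=\operatorname{tr}\beta=-\operatorname{tr}\alpha,\qquad y=T^+(e-\alpha c-y_kc).$$
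Since $c$ is negligible, (5) gives $|\alpha|+|\beta|=O(N^{-A})$. Both $\alpha$ and $\beta$ are smooth and vanish near $\partial D_i$.

**Step 4. Removing the error.** Extend $\widetilde T$ to $\mathbb C$ by $\widetilde T^\dagger$ on each $D_i^\dagger$ and by $S$ off the cells and their reflections. Put $\widetilde H=V\widetilde TV^\dagger$. This function is smooth, satisfies $\widetilde H^\dagger=\widetilde H$, and equals $H^0$ off the cells and their reflections. By (2), (3) and hypotheses 1 and 2,
$$\Big\|\widetilde H-\Lambda-\sum_i(F_i+F_i^\dagger)\Big\|=O(N^{-A}).\tag{6}$$

Let $\gamma$ be $V\alpha V^{-1}$ on $D_i$, $V\beta^\dagger V^{-1}$ on $D_i^\dagger$, and $0$ elsewhere. Then
$$\bar\partial\widetilde H=\gamma\widetilde H+\widetilde H\gamma^\dagger,\qquad\sup|\gamma|=O(N^{-A}).$$
Since $\gamma$ is supported in a fixed compact set, the equation
$$g(x)=I-\frac1\pi\int_{\mathbb C}\frac{g(w)\gamma(w)}{x-w}\,d^2w$$
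is solved by a Neumann series in the bounded continuous functions. The solution satisfies
$$\bar\partial g=-g\gamma,\qquad g(\infty)=I,\qquad\sup|g-I|=O(N^{-A}).$$
It is smooth by elliptic regularity.

Put $H=g\widetilde Hg^\dagger$. Then $\bar\partial H=0$ and $H=O(|x|^N)$ at infinity. So $H$ is a polynomial of degree at most $N$, and $H^\dagger=H$. The required estimate follows from (6).

The function $\det g\,\det g^\dagger=\det H/(1+x)^d$ is rational and bounded, and it tends to $1$ at infinity. Hence it is identically $1$.

Let $V_1$ be the value of $V(I+fJ)$ at $t=1$. Then
$$[H]_N=\lim_{x\to\infty}x^{-N}H=V_1[\Lambda]_NV_1^*\ge0.$$
Finally, for fixed $d$, the functions $T$, $\widetilde T$, $\gamma$, $g$ and $H$ all depend continuously on $b$. ∎

## 5. An approximate solution and its deformations

We want most coefficients to have rank one when $j\equiv1,\dots,k\pmod q$, and to vanish otherwise. Accordingly, put
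$$\Pi_j=\begin{cases}I-e_ae_a^*&\text{if }j\equiv a\pmod q\text{ with }1\le a\le k,\\ I&\text{otherwise.}\end{cases}$$
Let $\mathcal N_j=\{X:X=\Pi_jX\Pi_j\}$ and $\omega=e^{2\pi\mathrm i/q}$.

### 5.1. The linear algebra behind the constant $2k-1$

**Lemma 8.** *There are unit vectors $v_s\in\mathbb C^k$, $s\in\mathbb Z/q$, for which the map*
$$\Theta:\bigoplus_{s\in\mathbb Z/q}\{X:Xv_s=0\}\to\bigoplus_{r\in\mathbb Z/q}\mathcal N_r,\qquad(X_s)\mapsto\Big(\Pi_r\sum_s\omega^{-rs}X_s\,\Pi_r\Big)_r$$
*is an isomorphism.*

*Proof.* Both sides have complex dimension $k(k-1)(2k-1)$, so it suffices to arrange injectivity.

Let $(X_s)$ lie in the kernel, and put $T_r=\sum_s\omega^{-rs}X_s$. For $1\le r\le k$, the matrix $T_r$ is supported in its $r$-th row and column. The other $T_r$ vanish. By Fourier inversion, the $a$-th coordinate of the equation $X_sv_s=0$ reads
$$\sum_{c=1}^k(T_a)_{ac}\,\omega^{as}v_{s,c}+\sum_{c\ne a}(T_c)_{ac}\,\omega^{cs}v_{s,c}=0\qquad(s\in\mathbb Z/q).$$
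For fixed $a$ this is a square system of size $2k-1$. Its determinant $\Delta_a$ is a polynomial in the vectors $v_s$.

To see that $\Delta_a\not\equiv0$, take one $v_s$ equal to $e_a$, and for each $c\ne a$ take two consecutive $v_s$ equal to $e_c$. The system then splits into blocks with determinants $\omega^{as}$ and $\omega^{(a+c)s}(\omega^c-\omega^a)$, all nonzero.

Choose the $v_s$ with $\prod_a\Delta_a\ne0$ and normalize them. Then every $T_r$ vanishes. ∎

### 5.2. The approximate solution

Put $\rho=\eta/(2k(2k+5))$. Fix $2k$ distinct primes $p_1,\dots,p_k,p_1',\dots,p_k'$, all larger than $\max(2q,1/\rho)$. Put $Q=\prod p_a$ and $Q'=\prod p_a'$. Define
$$w_a(j)=1+\tfrac12\,\mathbf 1_{j\not\equiv a\ (q)}\Big(\big(p_a\mathbf 1_{p_a\mid j}-1\big)+\big(p_a'\mathbf 1_{p_a'\mid j}-1\big)\Big).$$
These periodic sequences are nonnegative, and:

- $w_a(j)=1$ if $j\equiv a\pmod q$;
- $w_a(j)=0$ if $j\not\equiv a\pmod q$ and none of the $2k$ primes divides $j$;
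- $w_a(j)\ge1$ if $Q\mid j$ or $Q'\mid j$.

Their Fourier expansions have the form
$$w_a(j)=1+\sum_{\theta\in\mathcal F_a}c_\theta e^{-\mathrm ij\theta},\qquad c_{-\theta}=\bar c_\theta.$$
Here $\mathcal F_a$ consists of the angles $2\pi(s/q+l/p)$ with $s,l\in\mathbb Z$, $p\in\{p_a,p_a'\}$ and $p\nmid l$. The sets $\mathcal F_a$ are pairwise disjoint and contain neither $0$ nor $\pi$.

Fix $\chi,\tilde\chi\in C_c^\infty(0,1)$ with values in $[0,1]$. We require that $\chi=1$ on $[2\rho,1-2\rho]$, that $\chi$ is supported in $[\rho,1-\rho]$, and that $\tilde\chi=1$ on $[\rho,1-\rho]$. Define the diagonal matrix polynomial $B$ by
$$[B]_j=\operatorname{diag}\Big(\lambda_a(j/N)\big(1+\chi(j/N)(w_a(j)-1)\big)\Big)\ge0.$$
For $\theta\in\mathcal F_a\cap(0,\pi)$, put $F_\theta=c_\theta\,\Phi_\theta^{\chi\lambda_a}\,e_ae_a^*$. Then
$$B=\Lambda+\sum_\theta(F_\theta+F_\theta^\dagger).\tag{7}$$

We shall control the coefficients with indices in
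$$\mathcal I=\{j:\ \rho\le j/N\le1-\rho,\ \ Q\nmid j,\ \ Q'\nmid j\}.$$
The remaining coefficients have a margin of positivity:
$$[B]_j\ge N^{-1}I\qquad(j\notin\mathcal I,\ j<N).\tag{8}$$

### 5.3. The cells

Let $\mathbb T_m$ be the subgroup of order $m$ of $\mathbb R/2\pi\mathbb Z$. Put
$$\Sigma_0=\mathbb T_{2q},\qquad\Sigma_1=\mathbb T_{2qQ}\setminus\mathbb T_{2q},\qquad\Sigma_2=\mathbb T_{2qQ'}\setminus\mathbb T_{2q}.$$
These sets are symmetric under $\theta\mapsto-\theta$ and invariant under $\mathbb T_q$. Their union $\Sigma$ contains every $\mathcal F_a$.

Let $\vartheta=\pi/(4qQQ')$, a quarter of the spacing of $\mathbb T_{2qQQ'}$. Let $U_0,U_1,U_2$ be the open $\vartheta$-neighbourhoods of $\Sigma_0,\Sigma_1,\Sigma_2$, and let $U$ be their union.

All our cells have the same radial range, whose interior contains the radii with $u\in\operatorname{supp}\tilde\chi$. There are two kinds.

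**Thin cells.** For each $\theta\in\mathcal F_a\cap(0,\pi)$, take the cell $|\arg x-\theta|\le\vartheta/4$. Give it $K_i=\emptyset$ and $\xi_i=e_{a'}$ for some $a'\ne a$. By Lemma 4, the constant family $F_\theta$ satisfies the hypotheses of Proposition 7 for a suitable $K_i'$.

**Wide cells.** Let $i=(\Omega,s)$, where $\Omega$ is a component of $[0,\pi/q]\setminus U$ and $s\in\mathbb Z/q$. Take the cell whose arc is the closed $\vartheta/2$-neighbourhood of $\Omega+2\pi s/q$, and put $\xi_i=v_s$. Inside its interior, choose a compact neighbourhood $K_i$ of
$$\{x:\ u\in\operatorname{supp}\tilde\chi,\ \arg x\in\Omega+2\pi s/q\},$$
and a compact neighbourhood $K_i'$ of $K_i$.

The arcs of the wide cells and of their reflections lie in distinct gaps of $\Sigma$, at distance $\vartheta/2$ from $\Sigma$. So all the cells and their reflections are pairwise disjoint.

### 5.4. Deformations supported in the wide cells

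Let $\mathcal Y$ be the real vector space of families $y=(y_j)_{j\in\mathcal I}$ with $y_j=y_j^*\in\mathcal N_j$. Give it the norm $|y|=\max|y_j|$.

**Lemma 9.** *For each wide cell there is a real-linear map $P_i$ from $\mathcal Y$ to matrix polynomials with the following properties. We have $P_i(y)\xi_i=0$ and $\|P_i(y)\|=O(N)|y|$, and $P_i(y)$ is negligible outside $K_i$, uniformly for $|y|\le1$. Moreover $P(y)=\sum_i(P_i(y)+P_i(y)^\dagger)$ satisfies*
$$\Pi_j[P(y)]_j\Pi_j=y_j\qquad(j\in\mathcal I).$$

*Proof.* For $r\in\mathbb Z/q$ put
$$Y_r^0(\theta)=\frac q{2\pi}\sum_{j\in\mathcal I,\ j\equiv r}y_je^{\mathrm ij\theta}.$$
We first modify these functions so that they vanish on $U$. Define
$$\mathcal A_{U',m}Y=Y-\sum_{\varphi\in\mathbb T_m}(\mathbf 1_{U'}Y)(\,\cdot+\varphi),\qquad Y_r=\mathcal A_{U_2,Q}\,\mathcal A_{U_1,Q'}\,\mathcal A_{U_0,Q}\,Y_r^0.$$
The operator $\mathcal A_{U',m}$ changes a function only on $U'+\mathbb T_m$. It makes the function vanish on $U'$ whenever the nontrivial $\mathbb T_m$-translates of $U'$ miss $U'$.

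In $\mathbb T_{2qQQ'}=\mathbb T_{2q}\times\mathbb T_Q\times\mathbb T_{Q'}$, the sets $\Sigma_0,\Sigma_1,\Sigma_2$ consist of the triples of the forms
$$(*,0,0),\qquad(*,\ne0,0),\qquad(*,0,\ne0).$$
So the three operators make the function vanish successively on $U_0$, $U_1$ and $U_2$. The second and third make their other changes only near triples $(*,\ne0,\ne0)$, hence outside $U$. Therefore $Y_r=0$ on $U$.

The operators preserve the following properties of $Y_r^0$:
$$Y_r(\theta)\in\mathcal N_r,\quad|Y_r|=O(N)|y|,\quad Y_r(\theta+2\pi/q)=\omega^rY_r(\theta),\quad Y_r(-\theta)=Y_r(\theta)^*.$$
Also, $\mathcal A_{U',m}$ changes only Fourier coefficients whose index is divisible by $m$. So for $j\in\mathcal I$ with $j\equiv r$,
$$y_j=\int_{-\pi/q}^{\pi/q}Y_r(\theta)e^{-\mathrm ij\theta}d\theta=y_j^++(y_j^+)^*,\qquad y_j^+:=\sum_\Omega\int_\Omega Y_r(\theta)e^{-\mathrm ij\theta}d\theta.$$

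Let $(X_s(\theta))_s=\Theta^{-1}\big((Y_r(\theta))_r\big)$, and define
$$P_{(\Omega,s)}(y)=\int_\Omega X_s(\theta)\,\Phi^{\tilde\chi}_{\theta+2\pi s/q}\,d\theta.$$
This polynomial annihilates $v_s$. The bound and the localization follow from (1) and Lemma 4. For $j\in\mathcal I$ we have $\tilde\chi(j/N)=1$, so the definition of $\Theta$ gives $\Pi_j\sum_i[P_i(y)]_j\Pi_j=y_j^+$. Adding the adjoint completes the proof. ∎

## 6. Proof of Theorem 3

**A nondegenerate family.** Define $y^0\in\mathcal Y$ by $y_j^0=\Pi_j$ for $j\in\mathcal I\cap L$, and $y_j^0=0$ otherwise.

For each wide cell, apply Lemma 6(a) to $P_i(y^0)$ on $K_i$, using the polynomials of Lemma 5 divided by $N^4$. We obtain a constant $C_3>0$ and matrix polynomials $W_i$ with
$$W_i\xi_i=0,\qquad\|W_i\|\le N^{-2},\qquad\sigma_{\xi_i}(P_i(y^0)+W_i)\ge N^{-C_3}\ \text{ on }K_i.$$
Each $W_i$ is negligible outside $K_i'$. Put $W=\sum(W_i+W_i^\dagger)$. Its coefficients vanish outside $L$, and $[W]_j=O(1/N)$ by (1).

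Set
$$r_0=N^{-C_3-2},\qquad\delta=r_0N^{-5},\qquad\mathcal B=\{b\in\mathcal Y:|b|\le r_0\}.$$
For the wide cells define
$$F_i(b)=\delta\big(P_i(y^0+b)+W_i\big).$$
Since $\|P_i(b)\|=O(N^{-C_3-1})$, we have $\sigma_{\xi_i}(F_i(b))\ge\frac12\delta N^{-C_3}$ on $K_i$. So these polynomials, together with the $F_\theta$ for the thin cells, satisfy the hypotheses of Proposition 7.

Apply the proposition with a constant $A$ so large that $N^{1-A}\le\delta^2$. We obtain a continuous family $H(b)$ with Hermitian coefficients and $\det H(b)=(1+x)^d$. By (1) and (7),
$$[H(b)]_j=[B]_j+\delta\,[P(y^0+b)+W]_j+O(\delta^2)=[B]_j+O(\delta N^2).\tag{9}$$
For $j\notin\mathcal I$ we already have $[H(b)]_j\ge0$. This follows from (8) when $j<N$, and from Proposition 7 when $j=N$.

**The rank conditions.** Let $j\in\mathcal I$. If $j\equiv a\pmod q$ with $1\le a\le k$, define the Schur complement
$$\mathcal S_j(X)=X-\frac{Xe_ae_a^*X}{X_{aa}}=\Pi_jX\Pi_j-\frac{\Pi_jXe_ae_a^*X\Pi_j}{X_{aa}}\in\mathcal N_j$$
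for Hermitian $X$ with $X_{aa}>0$. If $\mathcal S_j(X)\ge0$ then $X\ge0$, and if $\mathcal S_j(X)=0$ then $X$ has rank one. For the other residues, put $\mathcal S_j(X)=X$.

In the first case, $[B]_j$ is diagonal with $(a,a)$ entry at least $\rho$. So in both cases (9) and Lemma 9 give
$$\mathcal S_j([H(b)]_j)=G_j+\delta b_j+\mathcal E_j(b),\qquad G_j:=\Pi_j\big([B]_j+\delta y_j^0+\delta[W]_j\big)\Pi_j.$$
Here $\mathcal E:\mathcal B\to\mathcal Y$ is continuous, and
$$|\mathcal E(b)|=O(\delta^2N^4)=O(\delta r_0/N).$$
Each $G_j$ is positive semidefinite. Indeed $[W]_j=0$ for $j\notin L$, while for $j\in L$ the term $y_j^0=\Pi_j$ dominates $\Pi_j[W]_j\Pi_j$.

Call $j$ *good* if $2\rho\le j/N\le1-2\rho$, $j\notin L$, and none of the $2k$ primes divides $j$. Good indices lie in $\mathcal I$ and have $G_j=0$. For large $N$, the number of indices that are not good is at most
$$(4\rho+2k\rho+o(1))N\le\frac{\eta N}{2k}.$$
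Let $\mathcal Z$ be the set of good indices not congruent to any of $1,\dots,k$ modulo $q$. Then $|\mathcal Z|\ge(\frac{k-1}q-\eta)N$.

**The fixed point.** Let $Z_j\ge0$, $j\in\mathcal Z$, have norm at most $\delta r_0/2$. Extend them by zero to $Z\in\mathcal Y$. The continuous map
$$b\mapsto\delta^{-1}\big(Z-\mathcal E(b)\big)$$
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $b$. For $H=H(b)$ we then have exactly
$$\mathcal S_j([H]_j)=G_j+Z_j\ge0\qquad(j\in\mathcal I).$$
So all coefficients of $H$ are positive semidefinite, and $[H]_j=Z_j$ for $j\in\mathcal Z$. At the other good indices $[H]_j$ has rank one. Therefore, for large $N$,
$$\sum_{j\notin\mathcal Z}\operatorname{rank}[H]_j\le\frac kqN+k+k\cdot\frac{\eta N}{2k}\le\Big(\frac kq+\eta\Big)N.$$
This proves Theorem 3, and with it Theorem 1. ∎
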